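# Yashchenko's problem in all codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maps of manifolds that fail to be injective at only countably many points, and prove the following.

- A compact manifold that has such a map to $\mathbb R^m$ embeds in $\mathbb R^m$. This solves a problem of Yashchenko in all dimensions. Melikhov had solved it in the metastable range.
- Consequently, a compact manifold embeds in $\mathbb R^m$ if and only if each of its subsets can be disjoined from its complement by a map to $\mathbb R^m$.
- In codimension one and ambient dimension at least $4$, such a map is approximable by locally flat embeddings. It suffices that the singular set and its image be $0$-dimensional. This is a case of a conjecture of Repovš.

**Contents**

1. Introduction
2. Recognizing manifolds
3. Absorbing the singular set
4. Surgery on the complement
5. Codimension one
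6. Embeddability and splittability

## 1. Introduction

The *singular set* $S_f$ of a map $f$ is the union of its point-inverses that have more than one point. In Arhangel'skii's terminology, a space $N$ *splits* over $\mathbb R^m$ if for every subset $A\subset N$ some map $f\colon N\to\mathbb R^m$ satisfies $f(A)\cap f(N\setminus A)=\varnothing$. Yashchenko showed that a compactum which splits over $\mathbb R^m$ has a map to $\mathbb R^m$ with countable singular set, and he asked the following.

**Yashchenko's Problem 1.1** [Ya]. *Must a compact smooth manifold embed in $\mathbb R^m$ if it has a map to $\mathbb R^m$ with countable singular set?*

For polyhedra the answer is negative; in fact every $n$-polyhedron splits over $\mathbb R^{2n}$ [Tk]. For PL $n$-manifolds, Melikhov [M; Theorems 7.2, 7.4] gave an affirmative answer when $m\ge\frac{3(n+1)}2$, using a stable cohomotopy version of the van Kampen obstruction. He also treated the range $m-n\ge3$ under the stronger hypothesis that the closure of $S_f$ is countable [M; Theorem 7.5]. I know of no later progress. We remove these restrictions.

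**Theorem 1.2.** *Let $N$ be a compact topological manifold, possibly with boundary, and let $m\ge1$. If some map $N\to\mathbb R^m$ has countable singular set, then $N$ embeds in $\mathbb R^m$.*

**Corollary 1.3.** *A compact topological manifold embeds in $\mathbb R^m$, $m\ge 1$, if and only if it splits over $\mathbb R^m$.*

The metastable PL case of the corollary is [M; Corollary 1.3].

Our embeddings are topological. If $N$ is a PL $n$-manifold and $m-n\ge3$, they can be made PL by the Chernavskii–Miller–Bryant theorem [Bry]. In general they cannot: the Poincaré homology sphere embeds in $\mathbb R^4$ [Fr], but by Rokhlin's theorem it does not do so smoothly or piecewise linearly.

**Codimension at least two.** In §3 we show that collapsing a null sequence of $1$-dimensional continua turns $f(N)$ back into $N$. The argument adapts Edwards' amalgamation trick [Ed; §2]. The Penrose–Whitehead–Zeeman method would next span these continua by cones that miss the rest of $f(N)$. In codimension two such cones need not exist, so we change the complement instead.

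**Theorem 1.4.** *Let $X\subset S^m$ be compact, $m\ge5$, and let $Q_1,Q_2,\ldots\subset X$ be a null sequence of disjoint continua of dimension at most $1$. If $N=X/\{Q_i\}$ is a connected $n$-manifold with $n\le m-2$, then $N$ embeds in $\mathbb R^m$.*

The proof, in §4, performs infinitely many surgeries on circles and $2$-spheres in the complement, and then recognizes the result as a sphere by the theorems of Quinn and Edwards. Part of it is a version of the plus construction, carried out at all scales at once. The idea of improving the local fundamental groups of a complement by an infinite process goes back to Shtan'ko [Sh].

**Codimension one.** Repovš conjectured that a map from a closed $n$-manifold to a closed $(n+1)$-manifold, $n\ge 2$, is approximable by embeddings whenever $\dim S_f=0$ (see [RR+]). Brahm [Bra] proved this for $n=2$ when the closure of $S_f$ is $0$-dimensional. In §5 we prove the following.

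**Theorem 1.5.** *Let $f\colon N\to M$ be a proper map from an $n$-manifold to an $(n+1)$-manifold, both without boundary, $n\ge3$. If $S_f$ and $f(S_f)$ have dimension at most $0$, then $f$ is approximable by locally flat embeddings.*

The case $S_f=\varnothing$ is due to Ancel and Cannon [AC] for $n\ge4$ and to Ancel [An1] for $n=3$. As in [An1], we pass through a generalized manifold and Quinn's resolution theorem. The new point is to pull apart the sheets that touch.

**What is not proved.** We do not decide whether "countable" can be weakened to "$0$-dimensional" in Theorem 1.2. Nor do we decide whether the hypothesis on $f(S_f)$ can be dropped from Theorem 1.5.

## 2. Recognizing manifolds

Coefficients are integers. Homology is singular, and cohomology is sheaf cohomology [Bre].

For a point $y$ of a locally compact space $Y$, let $\mathbb H^k(Y)$ denote the inverse system of the groups $H^k_c(O)$, where $O$ runs over the open neighborhoods of $y$. We regard it as an object of the abelian category of pro-groups. Thus it is zero if for each $O$ some $H^k_c(O')\to H^k_c(O)$ is zero. Call $y$ *$m$-regular* if $\mathbb H^m(Y)\cong\mathbb Z$ and $\mathbb H^k(Y)=0$ for $k\ne m$.

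The following is a combination of known results.

**Recognition Criterion 2.1.** *Let $Y$ be a connected, locally compact, separable metrizable space of finite dimension, all of whose points are $m$-regular.*

*(a) $Y$ is locally connected.*

*(b) Suppose also that $Y$ is $LC^1$, that $m\ge4$, and that some nonempty open subset of $Y$ is an $m$-manifold. Then $Y$ is an ENR and is the image of an $m$-manifold under a proper cell-like map.*

*(c) If moreover $m\ge5$ and any two maps $D^2\to Y$ are approximable by maps with disjoint images, then $Y$ is an $m$-manifold.*

*Proof.* Since $Y$ is finite-dimensional and has finite local Betti numbers, it is cohomologically locally connected in all degrees [Bo; Ch. I, §2]. This gives (a).

By the universal coefficient formula, $Y$ is also locally connected in the sense of Čech homology. Together with $LC^1$, this implies $LC^k$ for all $k$, by the Hurewicz–Newman theorem [Hu], [N1]. So $Y$ is an ENR. The universal coefficient formula also gives $H_*(Y,Y\setminus y)\cong H_*(\mathbb R^m,\mathbb R^m\setminus0)$.

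A connected ENR homology manifold of dimension at least $4$ that has a manifold point is resolvable [Q2]. This proves (b). Part (c) is then Edwards' theorem [Ed]. ∎

We also use the theorem that a proper cell-like map between $m$-manifolds without boundary is approximable by homeomorphisms in the majorant topology. This is [Si] for $m\ge5$ and [Q1] for $m=4$.

## 3. Absorbing the singular set

**Lemma 3.1.** *Let $N$ be a compact connected $n$-manifold, $n\ge3$. Let $f\colon N\to\mathbb R^m$ be a map whose singular set is countable and misses $\partial N$. Then $X=f(N)$ contains a null sequence of disjoint continua $Q_i$ of dimension at most $1$ such that $X/\{Q_i\}$ is homeomorphic to $N$.*

*Proof.* We may assume $S_f\ne\varnothing$. The sets $P_k=\{q\in\mathbb R^m\mid\operatorname{diam}f^{-1}(q)\ge1/k\}$ are compact and countable, and their union is $P=f(S_f)$.

*Cells.* There are $k_0$ and $\omega_k\to0$ such that, for $k\ge k_0$, every compact subset of $\operatorname{Int}N$ of diameter $<1/k$ lies in an open $n$-cell of diameter $<\omega_k$. We take $k_0$ so large that $P_{k_0}\ne\varnothing$.

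Every countable compact set $K\subset\operatorname{Int}N$ also lies in an open $n$-cell, because it can be moved into a given one. Indeed, move the finitely many points of highest Cantor–Bendixson rank into a small flat ball in that cell, chosen so that its boundary misses the moved set. Then induct on the rank in the complement of this ball.

*Cones.* Open cells $U_1,U_2,\ldots\subset \operatorname{Int}N$ will be introduced one at a time, each with a homeomorphism $h_i\colon U_i\to\mathbb R^n$. For $K\subset U_i$, let $c_i(K)$ be the $h_i$-preimage of the union of the segments from $0$ to the points of $h_i(K)$. We choose $h_i$ so that, for all distinct $x,y\in S_f$,
$$y\notin c_i(x)\quad\text{and}\quad c_i(x)\cap c_j(y)=\varnothing\ \text{ for }j<i,\tag{1}$$
whenever these sets are defined.

Each of these countably many conditions on $h_i$ is open. Each is also dense: since $n\ge3$, a small isotopy fixing $x$ pushes the arc $c_i(x)$ off a point or a locally flat arc that does not contain $x$. So Baire's theorem provides $h_i$.

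*The induction.* For $k\ge k_0$ we construct disjoint compact sets $D_{k,1},\dots,D_{k,r_k}\subset\mathbb R^m$ such that:

- each of them meets $P_k$, and their interiors cover $P_k$;
- their frontiers miss $P$;
- $f^{-1}(D_{k,i})\subset U_i$.

The condition on frontiers is met by taking closed metric neighborhoods whose radii avoid countably many values. To start, let $U_1$ be a cell containing $f^{-1}(P_{k_0})$, let $r_{k_0}=1$, and let $D_{k_0,1}$ be a small neighborhood of $P_{k_0}$.

Suppose stage $k$ is complete. By (1), the compact sets $c_i(f^{-1}(P_k\cap D_{k,i}))$ are disjoint. Also by (1), their $f$-images are countable unions of arcs, and so have dimension at most $1$. For $i\le r_k$, choose $D_{k+1,i}\subset D_{k,i}$ to be a neighborhood of $P_k\cap D_{k,i}$ so small that:

- the sets $c_i(f^{-1}D_{k+1,i})$ are still disjoint;
- their $f$-images have open covers of mesh $<1/k$ and multiplicity at most $2$.

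The rest of $P_{k+1}$ is compact and disjoint from $P_k$. Cover it by finitely many further sets $D_{k+1,i}$, $i>r_k$, whose preimages lie in $\operatorname{Int}N$ and have diameter $<1/k$. Enclose these preimages in new cells $U_i$ of diameter $<\omega_k$.

*The limit.* Put $A_i=\bigcap_k c_i(f^{-1}D_{k,i})$ and $Q_i=f(A_i)$. The $A_i$ form a null sequence of disjoint compacta, each starlike in its chart, and $\dim Q_i\le1$.

A point of $P_k\cap D_{k,i}$ lies in all later $D_{l,i}$. So every nondegenerate point-inverse of $f$ lies in some $A_i$. Hence the $Q_i$ are disjoint, and $f$ induces a homeomorphism $N/\{A_i\}\to X/\{Q_i\}$.

Finally, a null decomposition of a compact metric space whose nondegenerate elements are starlike in Euclidean charts is shrinkable, by Bean's theorem [Be] (see [An2; Theorems 1, 2]). Thus $N/\{A_i\}\cong N$. ∎

## 4. Surgery on the complement

This section proves Theorem 1.4. We may assume $n\ge1$.

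**The quotient.** Let $\pi\colon S^m\to Y_0$ collapse each $Q_i$ to a point $z_i$. Then $N\subset Y_0$, and $W=Y_0\setminus N=S^m\setminus X$ is a smooth open manifold.

Give the compactum $Y_0$ a metric of diameter $<\frac12$. We write $B(z,r)$ for open balls, whose centers will always lie in $N$. For an open set $O\subset Y_0$ put $\hat O=\pi^{-1}(O)$ and $O^\circ=O\setminus N$. A family of subsets of $W$ is *null* if both their diameters and their distances to $N$ tend to zero. Such a family is locally finite in $W$.

The sheaf $R^k\pi_*\mathbb Z$ is $\mathbb Z$ for $k=0$ and vanishes for $k\ge2$. For $k=1$ it is the direct sum of the skyscrapers $H^1(Q_i)$ at the points $z_i$. Indeed, a class defined near a point-inverse vanishes on all but finitely many nearby $Q_i$, since these lie in small balls.

Put $\Lambda(O)=\bigoplus_{z_i\in O}H^1(Q_i)$. The Leray spectral sequence gives an exact sequence
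$$0\to H^1_c(O)\to H^1_c(\hat O)\to\Lambda(O)\to H^2_c(O)\to H^2_c(\hat O)\to0,\tag{2}$$
and isomorphisms $H^k_c(O)\cong H^k_c(\hat O)\cong H_{m-k}(\hat O)$ for $k\ne1,2$.

The same argument applies to $X\to N$. So Alexander duality gives $H_j(\hat O,O^\circ)\cong H^{m-j}_c(O\cap N)$ for $j\le2$, and these groups vanish for $j\le1$. Hence $W$ is dense, $O^\circ$ is connected whenever $O$ is, and the sequence
$$H^{m-2}_c(O\cap N)\to H_1(O^\circ)\to H_1(\hat O)\to0\tag{3}$$
is exact. We call the elements in the image of its first map the *meridians* of $O$.

Call $O$ *good* if both $O$ and $O\cap N$ are nonempty and connected. The space $Y_0$ is good, and each point of $N$ has arbitrarily small good neighborhoods. Since $N$ is a manifold of dimension at most $m-2$, we have:

**(M)** *The meridians of a good set $O$ form a cyclic group. They all come from meridians of $U$, for any open $U\subset O$ that meets $N$.*

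**Telescopes.** Since $\dim Q_i\le1$, the inclusion of a sufficiently small neighborhood of $Q_i$ into a given one factors, up to homotopy, through a finite graph. So we can choose good neighborhoods $O_{i,0}\supset O_{i,1}\supset\cdots$ of $z_i$, whose diameters tend to $0$ as $i+j\to\infty$, such that the maps induced by inclusion factor as
$$H_1(\hat O_{i,j+1})\xrightarrow{\,b_j\,}L_{i,j}\xrightarrow{\,a_j\,}H_1(\hat O_{i,j}),$$
with $L_{i,j}$ free abelian of finite rank. We can take $L_{i,0}=0$, because $Q_i$ lies in a ball of $S^m$ that is small when $i$ is large. Put $p_j=b_ja_{j+1}\colon L_{i,j+1}\to L_{i,j}$.

Lift $a_j$ inductively to $\tilde a_j\colon L_{i,j}\to H_1(O_{i,j}^\circ)$ so that $\tilde a_{j+1}=\tilde a_jp_j$ in $H_1(O^\circ_{i,j})$. This is possible: by (3), an arbitrary lift satisfies the equation up to meridians, and by (M) the error can be corrected inside $O_{i,j+1}$.

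Represent the $\tilde a_j$-images of a basis of $L_{i,j}$ by smooth circles in $O^\circ_{i,j}$, choosing all these circles disjoint. We call them the *longitudes of level $j$* of the *$i$th telescope*. For a longitude $c$ of level $j+1$, the element $p(c):=p_j(c)$ is a combination of longitudes of level $j$, and $c-p(c)$ bounds a chain $D_c$ in $O^\circ_{i,j}$.

Let $A(O)$ be the quotient of $H_1(O^\circ)$ by the classes of the longitudes contained in $O$.

**Lemma 4.1.** *For each $\varepsilon>0$ there is a $\delta=\delta(\varepsilon)\in(0,\varepsilon]$ such that, for all $z\in N$:*

*(a) any two points of $B(z,\delta)^\circ$ are joined by a path in $B(z,\varepsilon)^\circ$;*

*(b) the image of $H_1(B(z,\delta)^\circ)$ in $A(B(z,\varepsilon))$ is cyclic, and it equals the image of $H_1(U^\circ)$ for every open $U\subset B(z,\delta)$ that meets $N$.*

*Proof.* By compactness it suffices to work near one point $z$. Let $O$ be a small good neighborhood of $z$. Then $O^\circ$ is connected, which gives (a).

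There is a smaller neighborhood $O'$ such that the image of $H_1(\hat O')$ in $H_1(\hat O)$ lies in the subgroup generated by the longitudes in $O$. (If $z$ is none of the $z_i$, the image can be made zero.) By (3), the image of $H_1(O'^\circ)$ in $A(O)$ consists of meridians. Now apply (M). ∎

**Relators.** Call a loop *$\varepsilon$-trivial* if, for some $z\in N$, it lies in $B(z,\varepsilon)^\circ$ and vanishes in $A(B(z,\varepsilon))$.

**Lemma 4.2.** *There is a sequence of loops in $W$, called relators, the $l$th of which is $r_l$-trivial with $r_l\to0$, that has the following property.*

*For each $\varepsilon>0$ there is a $\delta>0$ such that any loop in $B(z,\delta)^\circ$ that vanishes in $A(B(z,\delta))$ becomes null-homotopic in $B(z,\varepsilon)^\circ$ once discs are attached along the relators lying there. The same holds with $Y_0$ in place of both balls.*

*Proof.* Triangulate $W$ so that the simplices form a null family, and let $G$ be the $1$-skeleton. After decreasing $\delta(\varepsilon)$, Lemma 4.1 holds for edge paths. All paths below are edge paths.

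*Claim.* For each $\varepsilon>0$ there is an $\eta>0$ such that every finite subgraph of $G$ lies in a finite subgraph $G'$ with the following property. If a path $\lambda$ lies in some $B(z,\eta)$ and has both ends in $G'$, then $G'$ contains a path $\lambda'$ with the same ends such that $\lambda\lambda'^{-1}$ is $\varepsilon$-trivial.

To prove this, put $s=\delta(\varepsilon)$, $r=\delta(s)/4$ and $\eta=\delta(r)/2$. Take a finite $\eta$-net $\{y_a\}$ in $N$ and a vertex $u_a$ in each ball $B_a=B(y_a,2\eta)$. First add to the given graph:

- for each $a$, a loop at $u_a$ in $B(y_a,\varepsilon)$ that generates the image of $H_1(B(y_a,s)^\circ)$ in $A(B(y_a,\varepsilon))$;
- whenever $d(y_a,y_b)<2r$, a path from $u_a$ to $u_b$ in $B(y_b,s)$.

Then, for each $a$, join every vertex of this enlarged graph that lies in $B_a$ to $u_a$ by a path in $B(y_a,r)$. Let $G'$ be the result.

Every vertex of $G'$ in $B_b$ is joined to $u_b$ within $G'\cap B(y_b,s)$. For a vertex added in the last step, follow its path to $u_a$ and then the path from $u_a$ to $u_b$. Now a given $\lambda$ lies in some $B_b$. Join its ends to $u_b$ in this way, and insert the appropriate power of the loop at $u_b$. This gives $\lambda'$ and proves the Claim.

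Apply the Claim with $\varepsilon_k=2^{-k}$ to get numbers $\eta_k$ and finite graphs $G_1\subset G_2\subset\cdots$ with union $G$. Take $G_k$ so large that, by Lemma 4.1(a), each vertex $v$ of $G_{k+1}$ can be joined to $G_k$ by a path $\tau_v$ with two properties:

- $\tau_v$ is constant if $v\in G_k$;
- for each edge $e=vw$ of $G_{k+1}$ not in $G_k$, the path $\lambda_e=\tau_v^{-1}e\tau_w$ lies in some $B(z,\eta_k)$.

The relators of the first kind are the $\varepsilon_k$-trivial loops $\lambda_e\lambda_e'^{-1}$, where $\lambda'_e\subset G_k$ is given by the Claim.

For the second kind, take a finite $\varepsilon_k$-net in $N$ for each $k$. Let $y$ be a point of this net, and let $\Gamma$ be a component of the graph formed by the edges of $G_k$ that lie in $B(y,6\varepsilon_k)$. The kernel of $\pi_1(\Gamma)\to A(B(y,6\varepsilon_k))$ is the kernel of a map from a finitely generated group to an abelian group. So it has finitely many normal generators, and we take these as relators.

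Now let $\gamma$ be an edge loop in $B(z,\varepsilon_k)$ that vanishes in $A(B(z,\varepsilon_k))$. It lies in some $G_l$. The relators of the first kind push it successively into $G_{l-1},\dots,G_k$, and the step into $G_j$ takes place within $2\varepsilon_j$ of the current loop. The resulting loop lies in $G_k\cap B(z,5\varepsilon_k)$ and vanishes in $A(B(z,5\varepsilon_k))$. So it is killed by relators of the second kind lying in $B(z,7\varepsilon_k)$.

This proves the first assertion. The case $k=1$ gives the second, since $B(z,\varepsilon_1)=Y_0$. ∎

Perturb the relators to smooth circles, disjoint from each other and from the longitudes. From now on, *circle* means a longitude or a relator.

For a relator $c$, its $r_l$-triviality provides a combination $p(c)$ of nearby longitudes and a small chain $D_c$ in $W$ bounded by $c-p(c)$. Thus $p(c)$ and $D_c$ are defined for all circles, and the supports of $c$, $p(c)$ and $D_c$, taken together, form a null family. For each $c$ we have $p^k(c)=0$ for large $k$.

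**Two exact sequences.** Let $C(O)$ be the free abelian group on the circles contained in $O$. We also regard its elements as finitely supported functions on the set of circles. Put $\partial=1-p$, and let $\partial^t$ be its transpose, so that $(\partial^tx)(c)=x(c-p(c))$.

On the group of all functions $\partial^t$ is invertible. The solution of $\partial^tx=y$ is
$$x(c)=\sum_{k\ge0}y(p^kc).$$
This solution obeys the following bound on supports.

**(S)** *For each neighborhood $O$ of $z\in N$ there is a neighborhood $O'$ such that $x$ is supported on circles in $O$ whenever $y\in C(O')$.*

Indeed, suppose that $p^k(c)$, with $k\ge1$, involves a circle in $O'$. That circle is a longitude, say of level $j$ in the $i$th telescope, and then $p(c)$ involves a longitude in $O_{i,j}$. As $O'$ shrinks, $i+j\to\infty$, so $O_{i,j}$ is close to $z$. By nullity, so is $c$.

Fix $z\in N$. As $O$ runs over the neighborhoods of $z$, the groups $C(O)$, $H_1(\hat O)$ and $\Lambda(O)$ form pro-groups $C$, $L$ and $\Lambda$. By nullity, $\partial$ and $\partial^t$ act on $C$. We also allow the one-term system $O=Y_0$, which we call the *global case*. In that case $L=0$.

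**Lemma 4.3.** *At each $z\in N$, and globally, there are exact sequences*
$$0\to C\xrightarrow{\ \partial\ }C\to L\to0,\tag{4}$$
$$0\to C\xrightarrow{\ \partial^t\ }C\xrightarrow{\ \theta\ }\Lambda\to0.\tag{5}$$
*The map $C\to L$ takes a circle to its homology class. The map $\theta$ is characterized as follows: if $\partial^tx=y$ and $\theta(y)=(u_i)$, then on the circles near $z_i$ the function $x$ is evaluation of $u_i$, extended to a neighborhood of $Q_i$.*

*Proof.* Globally $\partial$ is bijective, with inverse $\sum p^k$. This gives (4) in the global case, and the injectivity of $\partial$ at $z$. The map $C\to L$ is onto by the choice of the longitudes, and it kills $\partial c$ because $\partial c$ bounds $D_c$.

For exactness in the middle, let $O$ be given. Consider an element of $C(O')$ that is null-homologous in $\hat O'$, where $O'$ is very small. Modulo $\partial C(O)$ we may replace each relator $c$ by $p(c)$. A telescope with $z_i\ne z$ that comes close to $z$ is small and lies entirely in $O$. So we may discard its longitudes, using $c=\partial\sum p^kc$. If $z$ is none of the $z_i$, nothing remains.

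If $z=z_i$, choose $j$ with $O_{i,j}\subset O$. Take $O'$ so small that these reductions occur within $O_{i,j+1}$ and leave only longitudes of levels $>j$. What remains reduces further to some $l\in L_{i,j+1}$ with $a_{j+1}(l)=0$. Then $p(l)=b_ja_{j+1}(l)=0$, so $l=\partial l$. This proves (4).

Next let $y$ have finite support, and let $\partial^tx=y$. Near any $z'\in N$ the function $x$ vanishes on the image of $\partial$. By (4) at $z'$, it is therefore given near $z'$ by a unique element of $\operatorname{Hom}(L,\mathbb Z)=H^1(\pi^{-1}z')$. This element is zero unless $z'=z_i$ and the support of $y$ meets the $i$th telescope. This defines $\theta$, and by (S) it is a morphism of pro-groups.

We have $\theta(y)=0$ if and only if $x$ vanishes near $N$, that is, if and only if $x$ has finite support. Together with (S) and the injectivity of $\partial^t$, this gives exactness of (5) at the first two places.

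Finally, extend a given $u\in H^1(Q_i)$ to $\hat O_{i,j}$ for a large $j$. Put $y(c)=u(c)$ on the longitudes of level $j+1$ of the $i$th telescope, and $y=0$ elsewhere. Then $x(c)=u(c)$ on all deeper longitudes of this telescope, so $\theta(y)=u$. ∎

**The first surgery.** Attach handles $D^2\times D^{m-1}$ to $Y_0$ along a null family of disjoint tubular neighborhoods of the circles, with the diameters of the handles tending to zero. This gives a compactum $E_1$. It contains the result $Y_1\supset N$ of surgery on all the circles. Choose the framings so that $W_1=Y_1\setminus N$ is spin.

The open sets of $E_1$ that contain every handle they meet form a base at each point of $N$. Over such a set, $E_1\setminus N$ is obtained, up to homotopy, from $W$ by attaching $2$-cells. It is also obtained from $W_1$ by attaching $(m-1)$-cells, and $m-1\ge4$.

**Lemma 4.4.** *Each neighborhood $O$ of $z\in N$ in $Y_1$ contains a neighborhood $O'$ such that:*

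- *$O'\setminus N$ is connected;*
- *the image of $\pi_1(O'\setminus N)$ in $\pi_1(O\setminus N)$ is cyclic;*
- *every loop in $O'\setminus N$ is freely homotopic in $O\setminus N$ into any given open set that meets $O'\cap N$.*

*The same holds with $O=O'=Y_1$.*

*Proof.* We may compute in $W$ with discs attached along the circles. By Lemma 4.2, the homomorphism in question factors through the image of $H_1(O'^\circ)$ in $A(O'')$, for a suitable intermediate neighborhood $O''$. Now apply Lemma 4.1(b). In the global case, (3) and (M) show that $A(Y_0)$ is cyclic and generated by a meridian. ∎

**The second surgery.** For each circle $c$, the chain $D_c$ and the core discs of the handles, the latter taken with coefficients $c-p(c)$, form a $2$-cycle in $E_1\setminus N$. These cycles form a null family.

A cyclic group has $H_2=0$. So by Lemma 4.4 and Hopf's exact sequence $\pi_2\to H_2\to H_2(\pi_1)\to0$, each of these cycles is homologous to a $2$-sphere $\sigma_c$. By compactness of $N$, the homologies can be chosen to form a null family.

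Since $m\ge5$, we may take the $\sigma_c$ to be disjoint smoothly embedded spheres in $W_1$. Their normal bundles are trivial because $W_1$ is spin.

Attach a null family of handles $D^3\times D^{m-2}$ to $Y_1$ along these spheres. We get a compactum $E_2$, which contains the result $Y\supset N$ of the surgery. Lemma 4.4 also holds for $Y$, because $E_2\setminus N$ is obtained from $W_1$ by attaching $3$-cells and from $Y\setminus N$ by attaching $(m-2)$-cells.

**Lemma 4.5.** *All points of $Y$ are $m$-regular, and $Y$ has the cohomology of $S^m$.*

*Proof.* We work at a point $z\in N$. The global case is the same computation with reduced cohomology.

The pro-group $\{H_j(\hat O)\}$ vanishes for $j\ge2$. So by (2), the only nonzero $\mathbb H^k(Y_0)$ are $\Lambda$, $L$ and $\mathbb Z$, in degrees $2$, $m-1$ and $m$.

The open sets $E_1\setminus Y_0$, $E_1\setminus Y_1$, $E_2\setminus Y_1$ and $E_2\setminus Y$ are disjoint unions of parts of handles. Each contributes a single group $C$ to the corresponding exact sequence, in degree $2$, $m-1$, $3$ and $m-2$ respectively.

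The sequence of $(E_1,Y_0)$ gives $\mathbb H^k(E_1)=\mathbb H^k(Y_0)$ for $k\ne2$, together with an exact sequence
$$0\to C\to\mathbb H^2(E_1)\to\Lambda\to0.\tag{6}$$

In the sequence of $(E_1,Y_1)$, the map $C\to\mathbb H^{m-1}(E_1)=L$ sends a circle to its homology class, by Poincaré duality. So (4) shows that:

- $\mathbb H^k(Y_1)=\mathbb H^k(E_1)$ for $k\ne m-2,\,m-1$;
- $\mathbb H^{m-1}(Y_1)=0$;
- the coboundary identifies $\mathbb H^{m-2}(Y_1)$ with $\partial C$.

The coboundary of the Poincaré dual of $\sigma_c$ lists the intersection numbers of $\sigma_c$ with the belt spheres of the $2$-handles. Up to an overall sign, this list is $\partial c$. Hence:

**(α)** *Sending $c$ to the Poincaré dual of $\sigma_c$ is an isomorphism $C\to\mathbb H^{m-2}(Y_1)$.*

We next prove the dual statement.

**(β)** *Evaluation on the spheres $\sigma_c$ is an isomorphism $\operatorname{ev}\colon\mathbb H^2(Y_1)\to C$.*

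Identify $\mathbb H^2(Y_1)$ with $\mathbb H^2(E_1)$, and extend classes by zero to $E_1$. For $\xi\in H^2(E_1)$, let $x_\xi(c)$ be the value of $\xi$ on the cycle formed by the core disc at $c$ and the $\pi$-image of a chain in $S^m$ bounded by $c$. The choice of this chain does not matter, since $H_2(S^m)=0$.

We then have $\operatorname{ev}(\xi)=\partial^tx_\xi$. On the subgroup $C$ in (6), the map $\xi\mapsto x_\xi$ is the identity.

In general, $\xi$ lifts to $H^2(E_1,R)$ for a small closed neighborhood $R$ of $z_i$. It then pulls back to a class in $H^2(S^m,\pi^{-1}R)\cong H^1(\pi^{-1}R)$. Up to sign, this class gives the values of $x_\xi$ on the circles near $z_i$. By naturality of (2), its restriction to $Q_i$ is the $i$th component of the image of $\xi$ in $\Lambda$.

Thus $\operatorname{ev}$ maps the sequence (6) to the sequence (5), inducing the identity on $C$ and, up to sign, on $\Lambda$. The five lemma gives (β).

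In the sequence of $(E_2,Y_1)$, the coboundary $\mathbb H^2(Y_1)\to C$ is $\operatorname{ev}$. So $\mathbb H^k(E_2)=0$ for $k\le2$, and $\mathbb H^k(E_2)=\mathbb H^k(Y_1)$ for $k\ge3$.

In the sequence of $(E_2,Y)$, the map $C\to\mathbb H^{m-2}(E_2)=\mathbb H^{m-2}(Y_1)$ is the isomorphism (α). So only $\mathbb H^m(Y)\cong\mathbb Z$ survives. ∎

*Proof of Theorem 1.4.* The compactum $Y$ is connected and $m$-dimensional, and $W'=Y\setminus N$ is a dense open manifold in it. Lemma 4.4 and compactness give two uniform statements.

(i) Close points of $W'$ are joined by a small path in $W'$.

(ii) For any dense set $F\subset N$, a small loop in $W'$ bounds a small singular disc in $Y$ that meets $N$ in at most one point, and this point belongs to $F$.

For (ii), a small loop far from $N$ already bounds in $W'$. A small loop near $N$ can be homotoped in $W'$ into successively smaller neighborhoods of a nearby point of $F$, by homotopies whose tracks converge to that point.

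By (i), any loop in $Y$ is a limit of loops in $W'$. By (i) and (ii), consecutive loops of a rapidly converging sequence cobound annuli made of small discs. So every loop is homotopic into $W'$ by a small homotopy. It follows from (ii) that $Y$ is $LC^1$, and from the global case of Lemma 4.4 that $Y$ is simply connected.

Given two maps $D^2\to Y$, triangulate $D^2$ finely and use (i) to approximate both maps on the $1$-skeleton by maps into $W'$. Fill in the triangles by (ii), using disjoint dense sets $F$ for the two maps. The new images meet only in a compact subset of $W'$. Since $m\ge5$, general position makes them disjoint.

By Lemma 4.5 and Criterion 2.1(c), $Y$ is a closed simply connected manifold with the cohomology of $S^m$. Hence $Y\cong S^m$ by [N2]. As $N$ is a proper subset of $Y$, it embeds in $\mathbb R^m$. ∎

## 5. Codimension one

Let $f\colon N\to M$ be as in Theorem 1.5, but for now assume only $n\ge2$. We may assume that $M$ is connected. Put $m=n+1$ and $X=f(N)$.

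**The tree of a cell.** The sheaf $f_*\mathbb Z/\mathbb Z$ on $X$ vanishes outside the $0$-dimensional set $f(S_f)$. So it is c-soft: a section can be cut off along the frontier of a neighborhood, chosen to miss $f(S_f)$. The higher direct images of $\mathbb Z$ vanish, since the point-inverses of $f$ are $0$-dimensional. Hence for every open $V\subset M$,
$$f^*\colon H^k_c(X\cap V)\cong H^k_c(f^{-1}V)\quad\text{for }k\ge2.\tag{7}$$
If $V$ is connected and oriented, duality now gives an exact sequence
$$H_1(V)\to H^n_c(f^{-1}V)\to H_0(V\setminus X)\to\mathbb Z\to0.\tag{8}$$
By a *cell* we mean an open subset of $M$ homeomorphic to $\mathbb R^m$.

**Lemma 5.1.** *Let $V$ be a cell. The components of $f^{-1}V$ are orientable. They are the edges of a tree $T(V)$, whose vertices are the components of $V\setminus X$ and whose augmented chain complex is given by (8).*

*Proof.* By (8), $H^n_c(f^{-1}V)$ embeds in a free abelian group. So every component $e$ of $f^{-1}V$ is orientable.

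Let $Z$ be the image of all the other components; it is closed in $V$. The set $e_0=e\setminus f^{-1}(Z)$ is connected, being the complement in $e$ of a closed set of dimension at most $0$. Let $U$ be the component of $V\setminus Z$ that contains $f(e_0)$, so that $f^{-1}U=e_0$.

The group $H^n_c(e_0)\cong H^n_c(e)\cong\mathbb Z$ injects into $H_0(V\setminus X)$. So (8), applied to $U$, shows that $U\setminus X$ has exactly two components and that a generator maps to their difference. These two sets are components of $V\setminus X$, and we declare them to be the ends of $e$. The resulting graph is a tree because (8) is exact and $H_1(V)=0$. ∎

Give each tree the path metric with edges of length $1$. By naturality of (8), an inclusion of cells $V'\subset V$ induces a simplicial map $T(V')\to T(V)$. This map sends each edge isometrically onto the edge that contains it. If $V'$ has compact closure in $V$, its image is a finite subtree.

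**Pulling the sheets apart.** Define
$$Y=\Big\{(q,t)\ \Big|\ q\in M,\ t\in\varprojlim_{V\ni q}T(V)\Big\}.$$
Give $Y$ the coarsest topology for which the projections $\pi\colon Y\to M$ and $\tau_V\colon\pi^{-1}V\to T(V)$ are continuous. It is Hausdorff and second countable.

The map $\pi$ is proper. Indeed, if $\pi(y_k)\to q$, take a countable base of cells at $q$. For each of these cells $V$, the points $\tau_V(y_k)$ eventually lie in a finite subtree, so a diagonal subsequence of $(y_k)$ converges.

The point-inverses of $\pi$ are inverse limits of finite trees. Hence $Y$ is connected, locally compact and metrizable, of dimension at most $m+1$, and $\pi$ is cell-like. Moreover, $\pi$ is a homeomorphism over $M\setminus X$.

A compatible family of edges over $q$ determines a point of $f^{-1}(q)$, namely its intersection, and conversely. The components of the sets $f^{-1}V$ form a base of the topology of $N$. So the $\tau_V$-preimage of an open edge $e$ is homeomorphic to $e\times(0,1)$.

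These sets fit together into an open subset $J\subset Y$, which is an open interval bundle over $N$. The midpoints of the intervals give a locally flat embedding $g_0\colon N\to J$ with $\pi g_0=f$.

For a vertex $v$ of $T(V)$ and $0<\varepsilon\le\frac12$, let $Y(v,\varepsilon)$ be the $\tau_V$-preimage of the open $\varepsilon$-ball about $v$. These sets form a base at each point of $Y\setminus J$.

**Lemma 5.2.** *All points of $Y$ are $m$-regular, and $Y$ is $LC^1$.*

*Proof.* It suffices to consider a point $y\in Y\setminus J$. Let $V$ be a cell containing $q=\pi(y)$, and put $v=\tau_V(y)$. Since $f^{-1}(q)$ is compact and at most $0$-dimensional, there is a smaller cell $V'\ni q$ such that each component of $f^{-1}V'$ is null-homotopic in $f^{-1}V$.

*Regularity.* The inclusion $Y(v,\varepsilon)\subset Y(v,\frac12)$ induces an isomorphism on $H^*_c$, because the difference is a disjoint union of sets $e\times[\varepsilon,\frac12)$.

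By the Vietoris–Begle theorem, $H^*_c(\pi^{-1}V)=H^*_c(V)$. Cutting $\pi^{-1}V$ along $g_0(f^{-1}V)$ therefore gives an exact sequence
$$\cdots\to H^{k-1}_c(V)\to H^{k-1}_c(f^{-1}V)\to\bigoplus_wH^k_c\big(Y(w,\tfrac12)\big)\to H^k_c(V)\to\cdots,$$
where $w$ runs over the vertices of $T(V)$.

For $k>m$ the direct sum vanishes. For $k<m$ it is naturally isomorphic to $H_{m-k}(f^{-1}V)$, so the map to it from the corresponding sum for $V'$ is zero.

For $k=m$, compare this sequence with that of the pair $(\pi^{-1}V,\pi^{-1}(X\cap V))$. By (7) and the five lemma, the inclusion $v\subset Y(v,\frac12)$ induces an isomorphism on $H^m_c$. So $H^m_c(Y(v,\frac12))$ maps isomorphically onto $H^m_c(V)\cong\mathbb Z$.

Thus $y$ is $m$-regular. By Criterion 2.1(a), $Y$ is locally connected, and hence locally path-connected.

*Simple connectivity.* Put $O=Y(v,\varepsilon)$, and let $R$ be the closure of $Y(v,\varepsilon/2)\cap\pi^{-1}V'$ in $\pi^{-1}V'$. This is a neighborhood of $y$. We claim that every principal bundle over $O$ with discrete structure group is trivial over $R$.

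The frontier of $R$ in $\pi^{-1}V'$ consists of bicollared copies of components of $f^{-1}V'$. These are null-homotopic in $O$, so the bundle is trivial over them. Its restriction to $R$ therefore extends to $\pi^{-1}V'$.

The extension is trivial near each point-inverse of $\pi$, since these are inverse limits of trees. The point-inverses are also connected, so the extension is pulled back from $V'$. Hence it is trivial, which proves the claim.

For any open cover of $O$, the conjugates of the loops lying in its members generate a normal subgroup of $\pi_1(O,y)$. This subgroup corresponds to a regular covering [Sp; §2.5], and by the claim it contains every loop of $R$ at $y$. So each loop sufficiently near $y$ bounds, in $O$, a disc with holes whose inner boundary loops are as small as we please.

Repeat this for the inner loops, using nested relatively compact neighborhoods whose diameters tend to $0$. In the limit we obtain a null-homotopy in $O$. ∎

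*Proof of Theorem 1.5.* Now $m\ge4$. By Lemma 5.2 and Criterion 2.1(b), there is a proper cell-like map $\rho\colon\tilde M\to Y$ from an $m$-manifold.

The maps $\rho^{-1}J\to J$ and $\pi\rho\colon\tilde M\to M$ are proper cell-like maps between $m$-manifolds. Approximate them by homeomorphisms $h_1$ and $h_2$ respectively. Then $h_2h_1^{-1}g_0$ is a locally flat embedding, and it is as close as we like to $\pi g_0=f$. ∎

## 6. Embeddability and splittability

*Proof of Theorem 1.2.* The components of $N$ can be embedded separately, so let $N$ be connected, of dimension $n$. Let $f\colon N\to\mathbb R^m$ have countable singular set.

A collar contains uncountably many disjoint parallel copies of $\partial N$. So, after removing part of a collar, we may assume that $S_f\cap\partial N=\varnothing$. Note also that $N$ embeds in $\operatorname{Int}N$.

*The case $n\ge m$.* Regard $f$ as a map into $\mathbb R^n$. Each $x\in\operatorname{Int}N$ has arbitrarily small ball neighborhoods $D$ with $\partial D\cap S_f=\varnothing$. For such a $D$, the set $f(\operatorname{Int}D)$ is connected and misses the embedded sphere $f(\partial D)$. By a degree argument it contains the bounded complementary domain of this sphere, so it equals that domain.

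Thus $f(\operatorname{Int}D)$ is open, which forces $n=m$. If $f(y)=f(x)$ with $y\notin D$, then all points near $y$ are singular, contradicting countability. So $f$ is injective.

*The case $n<m$, $n\le2$.* Here $N$ embeds in $\mathbb R^m$ unless $m=3$ and $N$ is a closed nonorientable surface. That possibility is excluded by Lemma 5.1 with $V=\mathbb R^3$.

*The case $m=n+1\ge4$.* Apply Theorem 1.5 to the proper map $\operatorname{Int}N\to\mathbb R^m\setminus f(\partial N)$.

*The case $m\ge n+2\ge5$.* Apply Lemma 3.1 and then Theorem 1.4. ∎

*Proof of Corollary 1.3.* An embedding disjoins every subset from its complement. For the converse we recall Yashchenko's argument.

Suppose that $N$ does not embed in $\mathbb R^m$. By Theorem 1.2, every map $f\colon N\to\mathbb R^m$ has uncountable singular set. Being $\sigma$-compact, this set has the cardinality $\mathfrak c$ of the continuum. So there are $\mathfrak c$ disjoint pairs of distinct points, each of which $f$ identifies.

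There are only $\mathfrak c$ maps $f$. By transfinite induction, choose such a pair $\{x_f,y_f\}$ for each $f$, with all the chosen pairs disjoint. Let $A$ be the set of all the points $x_f$. Then $f(x_f)\in f(A)\cap f(N\setminus A)$ for every $f$, so $N$ does not split over $\mathbb R^m$. ∎
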